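\documentclass[twocolumn,amssymb,nobibnotes,aps,pre]{revtex4}
\usepackage{amsmath}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact kinetic heat conductivity of the one-dimensional diatomic gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the two masses of the one-dimensional (1D) diatomic gas are close, its heat current autocorrelation function (HCAF) has a long kinetic stage and its heat conductivity has a size-independent plateau. Existing theories describe this stage by one exponential, whose rate is estimated or fitted. Here we derive the collision operator in the limit where the mass ratio $r$ tends to 1, and solve its Chapman-Enskog equation exactly. The plateau is $\kappa_k\simeq Kk_B\sqrt{k_BT/m}\,[(r+1)/(r-1)]^2$, where $m$ is the mean mass, $1/K$ is an explicit integral of error functions, and $K\approx0.342$. The kinetic HCAF is not a single exponential. The only statistical assumption is a coarse-graining applied at fixed intervals, which may contain arbitrarily many collisions per particle. We prove that the resulting HCAF converges for all kinetic times, and that the limit does not depend on the interval. With no free parameter, the result reproduces the constant previously fitted to molecular dynamics data.
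\end{abstract}
\maketitle

Whether a one-dimensional (1D) system obeys the Fourier law depends on the scale at which it is examined~\cite{lepri,dhar}. If momentum is conserved, hydrodynamic theory predicts a power-law tail of the heat current autocorrelation function (HCAF) and a conductivity that diverges with the system size~\cite{beijeren,spohn}. Near an integrable limit, however, a wide plateau precedes the divergence. The standard example is the diatomic gas of hard points with alternating masses~\cite{casati}. Its conduction is anomalous~\cite{grassberger}, yet its conductivity stays constant over a range of sizes that expands as the mass ratio $r$ approaches 1~\cite{chen}. Zhao and Wang~\cite{zhao} attributed the plateau to the kinetic stage of the HCAF, and the crossover from this stage to hydrodynamics has since been studied in this and related models~\cite{miron,llp,fu1,fu2}.

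The conductivity of a system of size $L$ is usually obtained from the truncated Green-Kubo integral~\cite{lepri}
\begin{equation}
\kappa(L)=\frac{1}{k_BT^2}\int_0^{L/c_s}C(t)\,dt ,
\label{gk}
\end{equation}
where $c_s$ is the sound speed and $C(t)$ is the HCAF per unit length. We set $k_B$, $T$, the density and the mean mass to 1, and write $\epsilon=(r-1)/(r+1)$. The kinetic stage lasts for a time of order $\epsilon^{-2}$~\cite{zhao,llp}, so the plateau has the form $\kappa_k\simeq K/\epsilon^2$.

The constant $K$ has so far only been estimated. By following a tagged energy through successive collisions, Zhao and Wang obtained $C(t)=C(0)e^{-t/\tau}$ with $\tau\simeq2/(3c_s\epsilon^2)$. This gives $K=1/c_s$, for which they used a simulated value $c_s\approx2.3$. Fu {\it et al}.~\cite{fu1} assumed molecular chaos and found an exponential with $K=\sqrt\pi/(2\eta)$, where a collision factor $\eta\simeq2.6$ was fitted to simulations. They later replaced the fit by an assumed matching condition, which gives $\tau\simeq\sqrt\pi/(8\epsilon^2)$~\cite{fu2}. Boltzmann equations have been written for 1D binary gases~\cite{hurtado,boozer}, but to our knowledge no exact conductivity has been extracted from them.

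In this work we determine the kinetic HCAF and the constant $K$ exactly. To isolate the kinetic stage we use the periodic coarse-graining of the Ehrenfests~\cite{ehrenfest,gorban}. The gas follows its true dynamics for a time $h$, with all recollisions retained. Its correlations are then discarded, and the cycle is repeated. We prove that as $r\to1$ the HCAF has one and the same limit for every $h$, however large. We do not prove that the coarse-graining can be omitted altogether. Applying the result to the isolated gas therefore rests on the usual premise of kinetic theory, that correlations older than arbitrarily many collision times do not act back on the one-particle distributions.

Consider an even number $N$ of particles on a ring, with masses $m_i=1+\sigma_i\epsilon$, where $\sigma_i=(-1)^i$ and $\epsilon\le1/2$. We use the gaps $y_i=x_{i+1}-x_i$ and the scaled velocities $u_i=\sqrt{m_i}\,v_i$. In equilibrium at unit pressure these are independent, with densities $e^{-y}$ and $M(u)=e^{-u^2/2}/\sqrt{2\pi}$. A collision changes the scaled velocities $u$ of the heavy partner and $w$ of the light partner into
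\begin{equation}
u'=\epsilon u+\sqrt{1-\epsilon^2}\,w,\quad
w'=\sqrt{1-\epsilon^2}\,u-\epsilon w .
\label{rule}
\end{equation}
Their relative velocity is $\nu=u/\sqrt{1+\epsilon}-w/\sqrt{1-\epsilon}$, and the gap that closes has $\sigma_i=\sigma\equiv\sgn\nu$. In equilibrium such collisions occur at the exact rate
\begin{equation}
d\mu_\epsilon=\tfrac12|\nu|M(u)M(w)\,du\,dw
\end{equation}
per particle, and at the instant of a collision all other variables have their equilibrium distribution. The map (\ref{rule}) is an involution that preserves $\mu_\epsilon$ and reverses $\sigma$. We write $(F,G)_\epsilon=\int FG\,d\mu_\epsilon$, dropping the subscript when $\epsilon=0$, and $\|F\|_\gamma$ for the norm of $L^\gamma(\mu_\epsilon)$. An overbar denotes the average with weight $M$, and $\E$ the equilibrium average. The letter $c$ stands for positive constants independent of $\epsilon$ and $N$.

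For observables of zero mean let $\langle X,Y\rangle=\E[XY]/N$. The time evolution $U_tX=X(t)$ preserves the corresponding norm $\|X\|$. Coarse-graining replaces an ensemble by the one of maximal entropy that has the same velocity distribution for each species and the same mean lengths of the even and odd gaps. It thus leaves the mean momentum, energy and heat current unchanged. To linear order about equilibrium, it is the orthogonal projection $P$ onto the observables
\begin{equation}
\Phi=\sum_i f_{\sigma_i}(u_i)+bD,\qquad D=\sum_i\sigma_iy_i,
\label{onebody}
\end{equation}
where $f_\pm\in L^2(M)$ have zero mean. (The total length is conserved and decouples.) With $R=PU_hP$, the coarse-grained HCAF is
\begin{equation}
C_h(nh+t)=\langle J,R^nU_tJ\rangle,\qquad 0\le t<h .
\label{Ch}
\end{equation}
Here $J=\sum_i\frac12m_i(v_i^3-3v_i)$ is the energy current with its component along the total momentum removed. It differs by $O(\epsilon)$ in norm from $\sum_ij(u_i)$, where $j=(u^3-3u)/2$. Since $R$ is a contraction, we may take $J=\sum_ij(u_i)$ from now on.

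We begin by constructing the operator that will govern the limit. For equal masses every sum $\sum_i\phi(u_i)$ is conserved. For small $\epsilon$ we add two staggered corrections to it, as in the method of perturbed test functions~\cite{kurtz}:
\begin{equation}
\Psi=\sum_i\Big[\phi(u_i)-\frac\epsilon2\sigma_i\psi(u_i)\Big]+\frac\epsilon2\alpha D ,
\label{test}
\end{equation}
with $\overline\phi=\overline\psi=0$. Put $g=\phi'$. We call $\Psi$ regular if $g$ and $\psi$ have continuous, polynomially bounded derivatives. Let $\delta\Psi$ be the change of $\Psi$ in a collision. By Eq.~(\ref{rule}), $F_\epsilon\equiv\delta\Psi/\epsilon$ tends to the antisymmetric function
\begin{equation}
F_{g,\psi}(u,w)=ug(w)-wg(u)+\psi(u)-\psi(w).
\end{equation}
In the ensemble perturbed by $\Psi$, the mean velocities of the two species differ by an amount proportional to $(\sigma,F_{g,\psi})$. Particles on a line cannot pass each other, so this difference cannot be sustained. This suggests the constraint
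\begin{equation}
(\sigma,F_{g,\psi})=\overline g+\overline{u\psi}=0 ,
\label{constraint}
\end{equation}
and we define
\begin{equation}
\mathcal E(\phi)=\tfrac12\min_\psi\,(F_{g,\psi},F_{g,\psi})
\quad\text{subject to (\ref{constraint}).}
\label{form}
\end{equation}

The properties of $\mathcal E$ follow from one estimate. Let $|g|_\gamma$ be the $L^\gamma$ norm with weight $(1+|u|)M$, for $\gamma=4/3$ or 2. Clearly $\|F_{g,\psi}\|_\gamma\le c(|g|_\gamma+|\psi|_\gamma)$. Conversely,
\begin{equation}
|g-g_0|_\gamma+|\psi-\psi_0|_\gamma\le c\,\|F_{g,\psi}\|_\gamma
\label{korn}
\end{equation}
for one of the pairs $g_0=c_1+c_2u$, $\psi_0=c_0-c_1u$, on which $F$ vanishes. To see this, integrate $F(u,w)$ over $w$ against two smooth functions that are supported in $[0,1]$ and dual to $1$ and $w$. The results are $\psi(u)$ and $-g(u)$, up to affine functions of $u$. Hence outside $[-1,2]$ the pair $(g,\psi)$ is within $c\|F\|_\gamma$ of an affine pair. The interval $[4,5]$ gives the same conclusion outside $[3,6]$, and comparison on $u>6$ shows that the two affine pairs are within $c\|F\|_\gamma$ of each other. This reduces (\ref{korn}) to the four-dimensional space of affine pairs, where it is immediate. The argument also applies when $g$ and $\psi$ are initially known only as distributions.

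By (\ref{korn}), the minimum in (\ref{form}) is attained, and $\mathcal E(\phi)$ is comparable to the minimum of $|g-c_1-c_2u|_2^2$ over $c_1,c_2$. So $\mathcal E$ is a closed quadratic form on the zero-mean functions of $L^2(M)$, with domain $|g|_2<\infty$. It defines a self-adjoint operator $A\ge0$. The null space of $A$ is spanned by $u$ and $u^2-1$, which represent momentum and energy. On their orthogonal complement $\mathcal E(\phi)\ge c\,\overline{\phi'^2}$, so comparison with the Hermite operator shows that $A$ has a discrete spectrum.

We shall need the functions
\begin{align}
a_n(u)&=\int(u-w)^n\sgn(u-w)M(w)\,dw,\\
H_n(u)&=\int(u-w)^n\sgn(u-w)F(u,w)M(w)\,dw,\nonumber
\end{align}
where $F=F_{g,\psi}$. They obey $a_0'=2M$ and $a_n'=na_{n-1}$. Explicitly,
\begin{align}
a_0&=\operatorname{erf}(u/\sqrt2), & a_1&=ua_0+2M,\nonumber\\
a_2&=ua_1+a_0, & a_3&=ua_2+2a_1 .
\label{an}
\end{align}
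The determinant $\Delta=a_1a_3-a_2^2=2a_1^2-a_0a_2$ is positive by the Schwarz inequality, and $\Delta/a_1$ is comparable to $1+|u|$. The minimizer in (\ref{form}) is characterized by (\ref{constraint}) together with
\begin{equation}
H_1(u)=\alpha u ,
\label{EL}
\end{equation}
where $\alpha$ is the Lagrange multiplier. From now on $\psi$ and $\alpha$ in Eq.~(\ref{test}) take these values unless stated otherwise. They satisfy $|\psi|_2+|\alpha|\le c|g|_2$. Solving (\ref{EL}) for its term $a_1\psi(u)$ shows that $\Psi$ is regular when $g$ is smooth and compactly supported. Equation~(\ref{EL}) also gives, for any $f$ and $\chi$ with $|f'|_{4/3}+|\chi|_{4/3}<\infty$,
\begin{equation}
\tfrac12(F_{f',\chi},F-\alpha\sigma)=\tfrac12\,\overline{f'\,[H_2-\alpha(u^2+1)]}.
\label{pairing}
\end{equation}
This does not depend on $\chi$, and it equals the bilinear form $\mathcal E(f,\phi)$ when $|f'|_2<\infty$.

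We now connect $A$ with the dynamics. Along any trajectory,
\begin{align*}
\Phi(0)[\Psi(0)-\Psi(h)]={}&-\int_0^h\Phi(t^-)\,d\Psi(t)\\
&+\int_0^h[\Psi(h)-\Psi(t^+)]\,d\Phi(t).
\end{align*}
To average the first integral we use three facts. At a collision $D$ has conditional mean $-\sigma$. The involution (\ref{rule}) gives $(f_+(u)+f_-(w),\delta\Psi)_\epsilon=-\frac12(\delta\Phi,\delta\Psi)_\epsilon$. Since $\dot D=-2\sum_i\sigma_iv_i$, it also gives $\langle\Phi,\dot D\rangle=(\sigma,\delta\Phi)_\epsilon$. We obtain the exact identity
\begin{align}
&\frac{\langle\Phi,(1-U_h)\Psi\rangle}{\epsilon h}
=\tfrac12(\delta\Phi,F_\epsilon-\alpha\sigma)_\epsilon+b\,(\sigma,F_\epsilon)_\epsilon\nonumber\\
&\quad+\frac1h\int_0^h\big\{(\delta\Phi,W_t)_\epsilon-b\,\E[(v_0-v_1)X_t]\big\}\,dt .
\label{identity}
\end{align}
Here
\begin{equation}
X_t=\frac{\Psi(t)-\Psi(0)}{\epsilon}
=\sum_{\rm coll}F_\epsilon-\alpha\int_0^t\sum_i\sigma_iv_i\,dt',
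\end{equation}
and $W_t(u,w)$ is the mean of $X_t$ given that a collision $(u,w)$ has just occurred at time 0. The second line of (\ref{identity}) contains all the memory of the gas. We shall show that it vanishes in the limit, for every $h$.

The first point is that the memory is local, which we prove by a cluster argument in the spirit of Ref.~\cite{sinai}. Let $\omega$ be an equilibrium configuration. Form $\omega'$ by replacing the triple $(y_i,u_i,u_{i+1})$, with $i=0$ or 1, by an independent one, drawn either from equilibrium or from the distribution just after a collision. The latter is a small rotation of its $\epsilon=0$ version, so the same random variables serve for all $\epsilon$. Put $Z_\epsilon=X_t(\omega')-X_t(\omega)$. Since $X_t(\omega)$ has zero mean, $W_t$ and $\E[X_t|v_i]$ are conditional averages of $Z_\epsilon$. We claim that for any regular $\Psi$, any $t\le h$ and large $N$,
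\begin{equation}
\E Z_\epsilon^8\le c,\qquad \lim_{\epsilon\to0}\sup_N\E(Z_\epsilon-Z_0)^4=0 .
\label{local}
\end{equation}

A particle can exceed a speed $V$ only if it does so initially or just after a collision. Counting collisions with $\mu_\epsilon$, we find in equilibrium
\begin{equation}
\text{Prob}\Big(\max_{t\le2h}|v_i(t)|>V\Big)\le c\,e^{-V^2/8}.
\label{speed}
\end{equation}
For $2n<N$, call a configuration $n$-good if two conditions hold. The particles $|i|\le n$ keep their speeds below $V_n=(\ln n)/(4h)$ during $[0,h]$, and each of the two ranges $3\le\pm i<n$ contains an initial gap longer than $\frac12\ln n$. The probability that $\omega$ is not $n$-good decays faster than any power of $n$. In a good configuration the two long gaps never close, so the particles between them form an isolated cluster.

Let $I_i$ be the sum of $|\nu|$ over the collisions at the $i$th gap during $[0,h]$. Within the cluster, $(1-\epsilon^2)I_i$ is the momentum gained by the particles to the right of that gap, so $I_i\le cnV_n$. For configurations that are not good for any $n$ we use the bound $I_i\le c(\sqrt{NE}+hE/L)$, where $E$ is the energy. To get it, cut the ring at that gap and consider the virial $\sum_lm_l(v_l-v_{\rm cm})x_l$. It is bounded by $L\sqrt{2NE}$, grows at a rate of at most $2E$, and drops by $L$ times each momentum transfer across the cut. The moments of this bound are polynomial in $N$, so such configurations are negligible. In particular, $\E I_i^2\le c$.

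The same tail estimate holds when $\omega'$ starts from a collision. Let $\varrho(u,w)$ be the probability that the speed condition then fails, and let $\Omega$ be the equilibrium event that it fails during $[0,2h]$. Stationarity gives
\[
h\int|\nu|\,\varrho\,d\mu_\epsilon\le\E[(I_0+I_1)1_\Omega]\le c\,\text{Prob}(\Omega)^{1/2}.
\]
As $\int|\nu|^{-1}d\mu_\epsilon=\frac12$, the Schwarz inequality yields $\int\varrho\,d\mu_\epsilon\le c\,\text{Prob}(\Omega)^{1/4}$.

If $\omega$ and $\omega'$ are both $n$-good, the particles outside the cluster make identical contributions to $X_t$, which cancel in $Z_\epsilon$. The function $F_\epsilon$ vanishes at $\nu=0$ and has a polynomially bounded gradient, uniformly in $\epsilon$. The bound on $I_i$ therefore bounds $|Z_\epsilon|$ by a power of $n$, which proves the first part of (\ref{local}). For almost every initial state of a finite cluster, the equal-mass collisions in $(0,t]$ are binary and occur at distinct times before $t$. Their order is then unchanged for small $\epsilon$, and $Z_\epsilon\to Z_0$. Together with the moment bound, this proves the second part.

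It remains to evaluate the memory at $\epsilon=0$, where the world lines form a family of independent straight lines~\cite{jepsen}. Conditioning on a collision, or on one velocity, marks two lines or one line issuing from the origin. Given $L$, the other lines start from independent uniform positions. Let $S(x,t)$ be the value of $\sigma_i$ for the gap immediately to the right of the point $(x,t)$. A crossing at $(x,t)$ of lines with velocities $u>w$ adds $-SF(u,w)$ to $X_t$. A line of velocity $u$ through that point adds $-S\alpha u\,dt$.

Up to a sign fixed by the marked lines, $S$ is the product of a factor $-1$ for every unmarked line that passes between $(0,0)$ and $(x^+,t)$. Put $\xi=x/t$ and let $N\to\infty$. A line of velocity $u$ through $(x,t)$ contributes the factor $\sgn(u-\xi)$, and the remaining lines contribute $e^{-2ta_1(\xi)}$ on average. The limit may be taken under the integral over $x$. Indeed, for $|x|\le L/2$ the mean factor of one line is within $2t/L$ of $1-2|x|/L$, and $L/N$ lies in $[\frac12,2]$ except with exponentially small probability, so the product decays exponentially in $|x|$, uniformly in $N$.

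Away from the marked lines, the mean production of $X_t$ is thus proportional to
\begin{align*}
&\int_{u>w}(u-w)F\sgn(u-\xi)\sgn(w-\xi)\,M(u)M(w)\\
&\quad+\alpha\int u\sgn(u-\xi)M(u)\\
&=(\sigma,F)-2\int_\xi^\infty H_1M\,du+2\alpha M(\xi)=0 .
\end{align*}
The first equality uses the antisymmetry of $F$, and the second uses (\ref{constraint}) and (\ref{EL}). On a marked line of velocity $\xi$ the production is proportional to $\alpha\xi-H_1(\xi)$, which also vanishes. Two marked lines never meet again in the limit. The constrained minimizer therefore cancels the memory at every point of space and time. With (\ref{local}) we conclude that
\begin{equation}
\|W_t\|_4\to0,\qquad \E[(v_0-v_1)X_t]\to0,
\label{nomemory}
\end{equation}
boundedly for $t\le h$, when $\epsilon\to0$ and $N\to\infty$ in any manner.

To use (\ref{nomemory}) in (\ref{identity}), we need to know that an observable which changes little over the time $h$ also changes little in one collision. The precise statement is
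\begin{equation}
|b|+\|\delta\Phi\|_{4/3}\le c\,\|(1-U_h)\Phi\|
\label{apriori}
\end{equation}
for every $\Phi$ of the form (\ref{onebody}). Fix $\rho\ge1$ and put $\ell=1+2\rho h$. Call the pair $(i,i+1)$ isolated if $u_i^2+u_{i+1}^2\le\rho^2$, $y_i\le1$, and the particles $i-1$ and $i+2$ stay farther than $\ell$ from $x_i(0)$ during $[0,h]$. Such a pair meets no other particle. We can vary $u_i$, $u_{i+1}$ and $x_{i+1}$ within the stated limits without affecting any other trajectory. Hence, given isolation, the two velocities have a Maxwellian density on the disk, and $y_i$ is uniform. Requiring $y_{i\pm1}>\ell+hV$ and using (\ref{speed}), we see that isolation has probability at least $c^{-1}e^{-2\ell-2hV}-ce^{-V^2/8}$. This exceeds $e^{-c\rho}$ when $V$ is a suitable multiple of $\rho$.

Now select $\lfloor N/4\rfloor$ pairs spaced four labels apart. Reversing both velocities of an isolated pair preserves the equilibrium measure, and does not change which selected pairs are isolated. The isolated pairs contribute additively to $Y=\Phi(h)-\Phi(0)$. So $\E Y^2$ is at least one quarter of the sum of the mean squared changes of $Y$ under single reversals. If $y_i<h(v_i-v_{i+1})$, the pair collides and its reversed image does not, and their values of $Y$ differ by $\delta\Phi-4b\sigma_iy_i$. Taking both parities of $i$, we find
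\begin{multline*}
\int_{u^2+w^2\le\rho^2}\!\!M(u)M(w)\int_0^{\min(1,h|\nu|)}\!(\delta\Phi-4b\sigma y)^2\,dy\\
\le e^{c\rho}\,\|(1-U_h)\Phi\|^2 .
\end{multline*}
Because $y$ ranges over an interval, this bounds separately $b^2$ and the $\mu_\epsilon$ integral of $(\delta\Phi)^2$ over the disk. The $\mu_\epsilon$ measure of the shell between radii $\rho-1$ and $\rho$ has a Gaussian decay in $\rho$. Applying H\"older's inequality on each shell and summing gives (\ref{apriori}).

We can now take the limit. For $\lambda>0$, let $\Phi$ solve
\begin{equation}
\lambda\Phi+(\epsilon^2h)^{-1}(1-R^*)\Phi=J .
\label{resolvent}
\end{equation}
The scalar product with $\Phi$ gives
\[
\lambda\|\Phi\|^2+\frac{\|(1-U_h)\Phi\|^2}{2\epsilon^2h}=\langle J,\Phi\rangle .
\]
Thus $\lambda\|\Phi\|\le\|J\|$, and by (\ref{apriori}) both $b/\epsilon$ and $\|\delta\Phi/\epsilon\|_{4/3}$ are bounded. Along a subsequence $f_\pm$ converge weakly, and so does $\delta\Phi/\epsilon$ on compact sets away from the diagonal $u=w$. Write
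\begin{align*}
\delta\Phi={}&[f_+(u')-f_+(w)+f_-(w')-f_-(u)]\\
&+(f_--f_+)(u)-(f_--f_+)(w).
\end{align*}
The map $(u,w)\mapsto(w',u')$ is a rotation by $\arcsin\epsilon$. The bracket divided by $\epsilon$ therefore tends to $uf_+'(w)-wf_-'(u)$ as a distribution, where $f_\pm$ now denote the limits. It follows that $(f_--f_+)/\epsilon$ converges, up to constants, to a distribution $\chi$. So $f_\pm$ have a common limit $f$, and $\delta\Phi/\epsilon\to F_{f',\chi}$. By (\ref{korn}), $|f'|_{4/3}$ and $|\chi|_{4/3}$ are finite.

Take the scalar product of (\ref{resolvent}) with $\Psi$, for a smooth compactly supported $g$, and insert (\ref{identity}). The term $b(\sigma,F_\epsilon)_\epsilon$ drops out by (\ref{constraint}), and the memory by (\ref{nomemory}). By H\"older's inequality, neighborhoods of the diagonal and of infinity contribute little to the remaining term. We are left with
\begin{equation}
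\lambda\,\overline{f\phi}+\tfrac12\,\overline{f'\,[H_2-\alpha(u^2+1)]}=\overline{j\phi}.
\label{weak}
\end{equation}
The function $\psi(u)$ cancels from the combination $H_2-(a_2/a_1)H_1$. Using (\ref{EL}), we find that the square bracket equals $g\Delta/a_1$ plus a term bounded by $c(1+u^2)|g|_2$. Hence $|\overline{f'g\Delta/a_1}|\le c|g|_2$ for all such $g$, and by duality $|f'|_2<\infty$. These test functions are dense in the domain of $\mathcal E$, so (\ref{weak}) says that $f=(\lambda+A)^{-1}j$. The limit is the same for every subsequence, and
\begin{equation}
\langle J,\Phi\rangle=\sum_{n\ge0}\frac{\epsilon^2h\,C_h(nh)}{(1+\lambda\epsilon^2h)^{n+1}}
\to\overline{j(\lambda+A)^{-1}j}.
\label{laplace}
\end{equation}

To invert this Laplace transform we need equicontinuity. By (\ref{laplace}), the quantity $\|J-\lambda\Phi\|^2\le2\langle J,J-\lambda\Phi\rangle$ is asymptotically at most $2\mathcal E(j)/\lambda$. Equation~(\ref{resolvent}) gives
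\[
\|(1-R^{*n})J\|\le(2+\lambda n\epsilon^2h)\,\|J-\lambda\Phi\| .
\]
Choosing $\lambda$ large, we see that $C_h$ changes little over $n$ cycles whenever $n\epsilon^2h$ is small. Within one cycle it changes by $O(\epsilon)$. Indeed, (\ref{identity}) and (\ref{local}) with $\Phi=\Psi=J$ and $\psi=\alpha=0$ give $\|(1-U_t)J\|\le c\epsilon$. We have proved that, for every fixed $h>0$,
\begin{equation}
\lim_{\epsilon\to0,\;N\to\infty}C_h(s/\epsilon^2)=C_k(s)\equiv\overline{j\,e^{-sA}j},
\label{main1}
\end{equation}
uniformly on bounded intervals of $s$ and for any order of the two limits.

This is the first of our two main results. The operator $A$ does not contain $h$, so it makes no difference whether the correlations are discarded many times between two collisions or only after a very large number of them. By a diagonal argument, $h$ may also tend to infinity sufficiently slowly. As $j$ is orthogonal to the null space of $A$, the function $C_k$ is a sum of decaying exponentials with nonnegative weights that add up to $\overline{j^2}=3/2$. Inserted in Eq.~(\ref{gk}), it makes $\epsilon^2\kappa(L)$ converge exponentially in the variable $\epsilon^2L$ to
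\begin{equation}
K=\int_0^\infty C_k(s)\,ds=\overline{jA^{-1}j}.
\end{equation}

Finding $K$ requires the solution of the Chapman-Enskog equation $A\phi=\beta j$, with any normalization $\beta\ne0$. Such equations are normally treated by polynomial approximation~\cite{chapman}, but this one can be solved exactly. By (\ref{pairing}), we must find $g$ and $\psi$ that satisfy (\ref{constraint}), (\ref{EL}) and
\begin{equation}
H_2=\alpha(u^2+1)+\beta(u^2-1).
\label{CE}
\end{equation}
Put $\theta=\psi'+g-ug'$. On the diagonal $F=0$ and $\partial_uF=\theta$, while $\partial_u^2F=\theta'+(u-w)g''$ everywhere. Three differentiations thus remove the integrals:
\begin{align}
H_1'''&=(B_1+2a_0\theta)'+2a_1g'',\nonumber\\
H_2'''-3H_1''&=B_1+B_2',
\label{ode}
\end{align}
where $B_n=a_n\theta'+a_{n+1}g''$. Both right-hand sides vanish for
\begin{equation}
\theta=q^2,\qquad g''=-2(p^2+qp'),
\label{solution}
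\end{equation}
with $p=a_1/\Delta$ and $q=a_2/\Delta$. To verify this, differentiate the identities $a_1q=a_2p$ and $a_3p-a_2q=1$. This gives
\[
a_1q'-a_2p'=2a_1p-a_0q,\qquad a_2q'-a_3p'=a_2p,
\]
and hence $p'=q(a_1p-a_0q)$. Substitution yields $B_1=2p'$, $B_2=-2p$ and $B_1+2a_0\theta=2a_2p^2$. The derivative of the last expression is $4a_1(p^2+qp')=-2a_1g''$, as required.

Integrate (\ref{solution}) with $g$ even and $\psi$ odd. Then $H_1$ is odd and $H_2$ is even. By (\ref{ode}), $H_1=\alpha u$ for some $\alpha$, and $H_2$ is an even quadratic polynomial. The antisymmetry of $F$ implies $\overline{H_2}=2\,\overline{uH_1}=2\alpha$, so $H_2$ has the form (\ref{CE}).

The value of $\beta$ and the constraint follow from the behavior at $u\to+\infty$. In this paragraph $\simeq$ means equality up to terms with Gaussian decay. We have $a_1\simeq u$, $a_2\simeq u^2+1$ and $\Delta\simeq u^2-1$. Equation~(\ref{solution}) then gives, with some constant $c_*$,
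\begin{equation}
g\simeq g'(\infty)u+c_*+\frac1{u^2-1},\qquad \psi'\to1-c_* .
\label{asym}
\end{equation}
On the other hand, we may drop the sign function in $H_1$ and in $H_2-uH_1$, which gives
\begin{align}
\alpha u&\simeq g+u\psi+u^2\,\overline g+\overline{u\psi},\label{first}\\
\alpha+\beta(u^2-1)&\simeq ug+\psi+u\big(\overline{u^2g}+\overline{u\psi}\big).\nonumber
\end{align}
Eliminating $\psi(u)$ and using $\overline{(u^2-1)g}=2\,\overline{j\phi}$, we get
\[
g\simeq\beta u-\overline{u\psi}-2\,\overline{j\phi}\,\frac{u^2}{u^2-1}.
\]
Comparison with (\ref{asym}) shows that $\beta=g'(\infty)$, $\overline{j\phi}=-\frac12$ and $1-c_*=\overline{u\psi}$. Dividing (\ref{first}) by $u^2$ gives $1-c_*=-\overline g$. The constraint (\ref{constraint}) therefore holds, and $A\phi=\beta j$. Here $\beta\neq0$, because $\overline{j\phi}\ne0$ excludes $\phi$ from the null space.

It follows that $K=\overline{j\phi}/\beta=-1/(2\beta)$, with $\beta=\int_0^\infty g''du$. Since $2a_1p-a_0q=1$, we have $p'=q(1-a_1p)$. Restoring the units, with $m$ the mean mass, we arrive at the second main result:
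\begin{align}
\kappa_k&\simeq K\,k_B\sqrt{\frac{k_BT}{m}}\left(\frac{r+1}{r-1}\right)^2\qquad(r\to1),\label{main2}\\
\frac1K&=4\int_0^\infty\frac{(a_1^2+a_2^2)\Delta-a_1^2a_2^2}{\Delta^3}\,du .\label{K}
\end{align}
The integral is easily evaluated by hand. At $u=0,0.5,\dots,4$ the integrand equals $0.393$, $0.642$, $0.747$, $0.166$, $-0.092$, $-0.083$, $-0.047$, $-0.026$ and $-0.014$. By (\ref{asym}), the range $u>4$ contributes about $-4/225$. The trapezoidal rule gives $0.731$ for the integral, so $K\approx0.342$.

The solution also tells us the shape of the kinetic HCAF. By (\ref{asym}), $A^{-1}j$ grows like $u|u|$, whereas $j$ is cubic. So $j$ is not an eigenfunction of $A$, and $C_k$ is not a single exponential. The deviation is small, however. For $\phi=j$, the trial function $\psi=-j/3$ satisfies (\ref{constraint}) and gives $F=z(z^2/3-\zeta^2/2-1)$, where $z=u-w$ and $\zeta=u+w$. These are independent Gaussian variables of variance 2, and the means of $|z|^3$, $|z|^5$ and $|z|^7$ are $8$, $64$ and $768$ divided by $\sqrt\pi$. Hence $\mathcal E(j)\le12/\sqrt\pi$, and Jensen's inequality for the spectral weights gives
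\begin{equation}
C_k(s)\ge\tfrac32\,e^{-8s/\sqrt\pi}\qquad\text{for all }s\ge0 .
\label{bound}
\end{equation}
The area under the right-hand side is $3\sqrt\pi/16\approx0.332$, which is 97\% of $K$. This explains why one exponential fits the simulated HCAF well.

We finally compare Eq.~(\ref{K}) with published results. It fixes the limit of the collision factor of Ref.~\cite{fu1} at
\[
\eta=\frac{\sqrt\pi}{2K}\approx2.59 .
\]
The value measured there, from the decay of the HCAF and from the Green-Kubo plateau, is $\eta\simeq2.6$. Those simulations follow the isolated gas, so the agreement supports the use of Eqs.~(\ref{main1}) and (\ref{main2}) without coarse-graining. The exponential proposed in Ref.~\cite{fu2} coincides, as $r\to1$, with the lower bound (\ref{bound}), and falls short of $K$ by 3\%. The tagged-energy formula of Ref.~\cite{zhao} has the correct power of $r-1$ but too large a prefactor. It gives $0.43$ with $c_s=2.3$, and $0.58$ with the adiabatic sound speed $\sqrt3$.

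To summarize, we have obtained the kinetic HCAF of the 1D diatomic gas at leading order in $r-1$ and for all kinetic times, together with a closed formula for its Fourier conductivity. The key step is to impose on the collision operator the condition that the two species cannot drift through each other. With this condition the dynamical memory cancels, and the result is independent of the coarse-graining interval. The hydrodynamic tail lies beyond the limit considered here. A proof of Eq.~(\ref{main1}) for $h=\infty$, and its extension to other arrangements of the masses, remain open.

\end{document}
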